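\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[The reverse Sidorenko inequality]{The reverse Sidorenko inequality beyond the Santal\'o bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sidorenko proved that the numbers of linear extensions of two complementary posets on $n$ elements satisfy $e(P)e(Q)\geq n!$. In 1999 Bollob\'as, Brightwell and Sidorenko derived the upper bound $(\pi/2+o(1))^n\,n!$ from the Santal\'o inequality, and asked for the best base of the exponential. We show that the answer is not $\pi/2$, by proving that $e(P)e(Q)\leq(3/2)^{n-1}n!$ for every $n$. The exact base remains undetermined.

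The bound follows from a new inequality for arbitrary posets: if $C$ is a chain in a poset $Q$ on $n$ elements, then $\sum_{x\in C}e(Q)/e(Q-x)\leq 3n/2$. The constant in this inequality cannot be lowered below $\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $P$ be a poset on $n$ elements, and let $e(P)$ be the number of its \emph{linear extensions}, the total orders which contain $P$. For $x\in P$ we write $P-x$ for the poset induced on the other $n-1$ elements.

We study how large $e(P)$ and $e(Q)$ can be at the same time when $P$ and $Q$ are related as follows.

\begin{defin}\label{def:mu}
Two posets $P,Q$ on the same set are \emph{complementary} if every pair of distinct elements is comparable in exactly one of them. Let $M_n$ be the maximum of $e(P)e(Q)/n!$ over complementary posets on $n$ elements, and let
\[
\mu=\limsup_{n\to\infty}M_n^{1/n}.
\]
\end{defin}

By a theorem of Dushnik--Miller \cite{DM}, a poset has a complement exactly when its dimension is at most two. Sidorenko \cite{Sid} proved the first of the inequalities
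\begin{equation}\label{eq:known}
n!\ \leq\ e(P)e(Q)\ \leq\ \left(\frac{n!\,v_n}{2^n}\right)^2
\end{equation}
for complementary posets, where $v_n$ is the volume of the Euclidean unit ball in $\mathbb{R}^n$. The second is the \emph{reverse Sidorenko inequality} of Bollob\'as--Brightwell--Sidorenko \cite{BBS}. By Stirling's formula, (\ref{eq:known}) gives $1\leq\mu\leq\pi/2$, and the problem of determining $\mu$ was posed in \cite{BBS}; see also Section~5 of the survey of Chan--Pak \cite{CP}.

\begin{ex}
The posets $\{a<c,\ b<c,\ b<d\}$ and $\{a<b,\ a<d,\ c<d\}$ are complementary and have five linear extensions each, so $M_4\geq25/24$. If $(P,Q)$ and $(P',Q')$ are complementary pairs, then the ordinal sum of $P$ and $P'$ is complementary to the disjoint union of $Q$ and $Q'$. Hence $M_{n+n'}\geq M_nM_{n'}$. It follows that the upper limit in Definition~\ref{def:mu} is a limit, and that $\mu>1$.
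\end{ex}

\subsection{Main results}
Our first result is, as far as we know, the first improvement of the bound $\mu\leq\pi/2$.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be posets on the same set of $n\geq1$ elements, and suppose that every pair of elements is comparable in at least one of them. Then
\[
e(P)e(Q)\leq\left(\tfrac32\right)^{n-1}n!.
\]
In particular, $\mu\leq3/2$.
\end{theorem}

The upper bound in (\ref{eq:known}) comes from convex geometry. After reflection in the coordinate hyperplanes, the chain polytopes of complementary posets become polar to each other, and the Santal\'o inequality bounds the product of their volumes by that of the ball. Theorem~\ref{thm:main} shows that this step loses an exponential factor for every complementary pair.

Our proof does not use polarity. We delete one element at a time from both posets, as in the combinatorial proofs of the lower bound by Sidorenko \cite{Sid}, Gaetz--Gao \cite{GG} and Chan--Pak--Panova \cite{CPP}. Behind those proofs is the inequality
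\[
\sum_{x\in A}\frac{e(Q-x)}{e(Q)}\leq1
\]
for an antichain $A$, due to Edelman--Hibi--Stanley \cite{EHS} and Stachowiak \cite{Stach}. An upper bound calls instead for control of the reciprocal ratios along a chain. This is supplied by our second result, which holds in every dimension.

\begin{theorem}\label{thm:chain}
Let $Q$ be any poset on $n$ elements, and let $C$ be a chain in $Q$. Then
\[
\sum_{x\in C}\frac{e(Q)}{e(Q-x)}\leq\frac{3n}{2}.
\]
\end{theorem}

We prove Theorem~\ref{thm:chain} by studying the \emph{window} in which one coordinate of a random point of the order polytope can move. Windows play a large part in recent work on balanced pairs, for instance that of Aires--Kahn \cite{AK} and Aguilera \cite{Ag}. The device of conditioning on all but a few elements and checking a local inequality is also used there, see \cite[\S2]{Ag}. The local inequality that we need is Theorem~\ref{thm:local}.

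We do not determine $\mu$, and we do not improve the known lower bounds on it. Proposition~\ref{prop:sharp} shows that the best constant in Theorem~\ref{thm:chain} is at least $\sqrt2$, so sharpening that theorem cannot by itself give $\mu<\sqrt2$.

\subsection{Outline}
Section~\ref{sec:background} recalls order polytopes and expresses the ratio $e(Q)/e(Q-x)$ as the harmonic mean of a window. Section~\ref{sec:three} proves the local inequality, which concerns three random points on a line. In Section~\ref{sec:chains} we sum it along a chain to obtain Theorem~\ref{thm:chain}.

Section~\ref{sec:complementary} deduces Theorem~\ref{thm:main} and applies it to the weak order and to random two-dimensional posets.

\section{Background on order polytopes}\label{sec:background}
The facts in this section are standard. We write $z_+=\max(z,0)$ and $z_-=\max(-z,0)$, and we set $e(\emptyset)=1$.

\subsection{Volumes}
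The \emph{order polytope} of a poset $Q$ is
\[
\OO(Q)=\{t\in[0,1]^Q \:|\: t_x\leq t_y\text{ whenever }x<_Qy\}.
\]

\begin{prop}[Stanley \cite{Stan}]\label{prop:volume}
If $Q$ has $n$ elements, then $\vol\OO(Q)=e(Q)/n!$.
\end{prop}

\subsection{Windows}
Let $t\in\OO(Q)$ and $x\in Q$. When the other coordinates are held fixed, $t_x$ can range over an interval, the \emph{window} of $x$. Its length is
\[
s_x=\min\big(\{1\}\cup\{t_y\:|\:y>_Qx\}\big)-\max\big(\{0\}\cup\{t_y\:|\:y<_Qx\}\big).
\]
A discrete form of the following identity can be found in \cite[\S1.2]{Ag}.

\begin{prop}\label{prop:window}
Let $Q$ have $n$ elements and let $t$ be uniform on $\OO(Q)$. Then for every $x\in Q$,
\[
\frac{e(Q)}{e(Q-x)}=\frac{n}{\E[1/s_x]}.
\]
\end{prop}
\begin{proof}
Forgetting $t_x$ maps $\OO(Q)$ onto $\OO(Q-x)$. The fibers have length $s_x$, which is positive almost everywhere. Therefore $\E[1/s_x]=\vol\OO(Q-x)/\vol\OO(Q)$, and Proposition~\ref{prop:volume} applies.
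\end{proof}

\section{Chains of three points}\label{sec:three}

\subsection{The charge}
Throughout this section, fix real numbers $l_1\leq l_2\leq l_3$ and $u_1\leq u_2\leq u_3$ with $l_j<u_j$ for each $j$, and let
\[
\Delta=\{(t_1,t_2,t_3)\:|\: t_1\leq t_2\leq t_3\text{ and }l_j\leq t_j\leq u_j\text{ for }j=1,2,3\}.
\]
This polytope has positive volume. The window of the middle point has length
\[
s=\min(u_2,t_3)-\max(l_2,t_1).
\]

\begin{defin}\label{def:charge}
The \emph{charge} of a point of $\Delta$ is
\[
W=3s+2(l_3-t_2)_++2(t_2-u_1)_++(l_2-t_1)_++(t_3-u_2)_+.
\]
\end{defin}

The coefficients are chosen so that the charges of consecutive triples in a long chain have a telescoping sum. We will show that the harmonic mean of $s$ is at most a quarter of the mean charge.

\begin{ex}
Suppose that every $l_j$ is $0$ and every $u_j$ is $1$. Then $s=t_3-t_1$ and $W=3s$. A uniform point of $\Delta$ has $\E[W]=3/2$ and $\E[1/s]=3$, so the harmonic mean of $s$ is $1/3$, while $\E[W]/4=3/8$.
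\end{ex}

\subsection{Two elementary estimates}
Each of the two outer points will enter the computation through the following quantities.

\begin{defin}\label{def:side}
Let $L>0$, $0\leq b\leq L$ and $c\leq b$. Let $U$ be uniform on $[0,L]$ and let $\xi=\min(U,b)$. To the triple $(L,b,c)$ we attach the numbers
\[
\alpha=\E[\xi],\qquad \nu=\E[(U-b)_+],\qquad \rho=\frac{2\alpha}{L},\qquad d=\alpha-\frac c2,
\]
and
\[
S=3\Var(\xi)+\E[(\xi-c)_+^2]+\nu\left(b-\frac c2\right).
\]
\end{defin}

Since $b/2\leq\alpha\leq L/2$, we have $d\geq0$ and $0\leq\rho\leq1$.

\begin{lemma}\label{lem:one-side}
If $c\geq0$, then for at least one $\tau\in\{0,\nu\}$ we have
\[
S+\tau d-\tfrac34\tau^2\ \geq\ 2d^2+\tfrac23\rho cd+\tfrac14\rho^2c^2.
\]
\end{lemma}
\begin{proof}
Both sides are homogeneous of degree two in $(L,b,c)$, so take $L=1$ and put $p=1-b$. Direct integration gives
\[
\nu=\tfrac12p^2,\qquad \alpha=b-\tfrac12b^2=\tfrac12-\nu,\qquad \E[\xi^2]=b^2-\tfrac23b^3,
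\]
and $\E[(\xi-c)_+^2]=\E[\xi^2]-2\alpha c+c^2-c^3/3$. Let $H_\tau$ be the left side of the claimed inequality minus the right side. Then
\begin{equation}\label{eq:H0}
H_0=G-\left(\tfrac12\nu+\tfrac43\alpha^2\right)c+\left(\tfrac12+\tfrac23\alpha-\alpha^2\right)c^2-\tfrac13c^3,
\end{equation}
where
\begin{align*}
G=4\E[\xi^2]-5\alpha^2+\nu b&=\tfrac12b-2b^2+\tfrac{17}6b^3-\tfrac54b^4\\
&=\tfrac1{12}-p^2+\tfrac{13}6p^3-\tfrac54p^4.
\end{align*}

\emph{Case 1: $b\leq1/3$.} We take $\tau=0$. Here $b/2\leq\alpha\leq1/3$, so
\[
\tfrac12\nu+\tfrac43\alpha^2=\tfrac14-\tfrac12\alpha+\tfrac43\alpha^2\leq\tfrac14-\tfrac1{18}\alpha
\qquad\text{and}\qquad \tfrac23\alpha-\alpha^2\geq\tfrac13\alpha.
\]
Thus (\ref{eq:H0}) gives
\[
H_0\geq G-\frac c4+\frac{c^2}2+c\left(\frac\alpha{18}+\frac{c(\alpha-c)}3\right).
\]
The last bracket is at least $b/36-b^3/6\geq0$, because $\alpha-c\geq-b^2/2$. Also $G\geq g(b)$, where $g(b)=b/2-2b^2+29b^3/12$. It is therefore enough to show that $g(b)\geq c/4-c^2/2$.

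If $b\leq1/4$, then $c/4-c^2/2\leq b/4-b^2/2$, and
\[
g(b)-\tfrac14b+\tfrac12b^2=b\left(\tfrac14-\tfrac32b+\tfrac{29}{12}b^2\right)\geq0,
\]
since the quadratic factor has negative discriminant. Suppose that $1/4\leq b\leq1/3$. The convex function $g'$ has the values $-3/64$ and $-1/36$ at the ends of this interval, so $g$ decreases on it. Hence
\[
g(b)\geq g(\tfrac13)=\tfrac{11}{324}>\tfrac1{32}\geq\tfrac14c-\tfrac12c^2.
\]

\emph{Case 2: $b\geq1/3$.} We take $\tau=\nu$. Adding $\nu d-3\nu^2/4$ to (\ref{eq:H0}) and substituting $\alpha=1/2-\nu$, we obtain
\begin{equation}\label{eq:Hnu}
H_\nu=h(c)+\kappa_1c+\kappa_2c^2-\tfrac34p^2+\tfrac{13}6p^3-\tfrac{27}{16}p^4,
\end{equation}
where $\kappa_1=\nu(1-4\nu)/3$, $\kappa_2=\nu(1-3\nu)/3$, and
\[
h(c)=\tfrac1{12}(1-c)(1-3c+4c^2)=\tfrac1{48}+\left(c-\tfrac12\right)^2\left(\tfrac14-\tfrac13c\right).
\]
As $p\leq2/3$, we have $\nu\leq2/9$, and so $0\leq\kappa_1\leq1/48$ and $0\leq\kappa_2\leq1/36$.

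If $c\geq3/4$, then $p\leq1-c\leq1/4$ and $h(c)\geq(1-c)/12\geq p/12$. Therefore
\[
H_\nu\geq p\left(\tfrac1{12}-\tfrac34p+\tfrac{335}{192}p^2\right)\geq0,
\]
the discriminant of the quadratic factor being $-11/576$.

For $0\leq c\leq1/3$, the derivative of (\ref{eq:Hnu}) with respect to $c$ is at most
\[
h'(\tfrac13)+\kappa_1+\tfrac23\kappa_2\leq-\tfrac1{18}+\tfrac1{48}+\tfrac1{54}<0.
\]
So only the range $1/3\leq c\leq3/4$ is left to consider. There $h(c)\geq1/48$ and
\[
\kappa_1c+\kappa_2c^2\geq\tfrac13\kappa_1+\tfrac19\kappa_2=\tfrac2{27}p^2-\tfrac5{36}p^4.
\]
Hence $H_\nu\geq1/48-K(p)$, where
\[
K(p)=p^2\left(\tfrac{73}{108}-\tfrac{13}6p+\tfrac{263}{144}p^2\right).
\]
The convex quadratic $K'(p)/p=73/54-13p/2+263p^2/36$ is positive at $8/25$ and negative at $1/3$. Thus the maximum of $K$ on $[0,2/3]$ is attained in $[8/25,1/3]$ or at $2/3$. On $[8/25,1/3]$ the bracket in the definition of $K$ is decreasing, and its value at $8/25$ is less than $0.17$, so $K<0.17/9<1/48$ there. Lastly, $K(2/3)=14/729<1/48$.
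\end{proof}

The second estimate will account for the possibility that the ranges of the two outer points overlap. For $0\leq\varepsilon\leq1$, put
\[
R(\varepsilon;m,c)=\frac{4\varepsilon}{2-\varepsilon}\left(m+\frac c3\right)^2+\frac{\varepsilon c^2}{36}.
\]

\begin{lemma}\label{lem:overlap}
Let $c>0$ and $d,d'\geq0$, and put $m=d+d'$ and $D=(d-d')^2$. Then
\[
R\left(\frac{c^2}{(c+2d)(c+2d')};\,m,c\right)\leq\tfrac12c^2+\tfrac23cm+\tfrac23D.
\]
\end{lemma}
\begin{proof}
By homogeneity we may take $c=1$. Let $Z=(1+2d)(1+2d')=(1+m)^2-D$. Then
\[
(2Z-1)\,R(1/Z;m,1)=4m^2+\tfrac83m+\tfrac12-\frac1{36Z}.
\]
Expanding, we find that the right side of the claimed inequality minus the left side, multiplied by $2Z-1>0$, equals
\[
\tfrac13(m^2+D)(4m-1)+\tfrac43D(m^2-D)+\frac1{36Z}.
\]
The middle term is nonnegative because $0\leq D\leq m^2$. If $m\geq1/4$, so is the first. If $m<1/4$, the first term is at least $-\frac23m^2(1-4m)\geq-1/162$, while $Z\leq25/16$ makes the last term at least $4/225>1/162$.
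\end{proof}

\subsection{The local inequality}

\begin{theorem}\label{thm:local}
A uniform random point of $\Delta$ satisfies $\E[W]\,\E[1/s]\geq4$.
\end{theorem}
\begin{proof}
If $l_3>u_2$, translate the interval $[l_3,u_3]$, together with $t_3$, downwards until $l_3=u_2$. This preserves the uniform distribution and $s$, and does not increase $W$. So we may assume that $l_3\leq u_2$, and symmetrically that $u_1\geq l_2$. Put
\[
L=u_1-l_1,\quad b=u_1-l_2,\quad L'=u_3-l_3,\quad b'=u_2-l_3,\quad c=u_1-l_3.
\]
Then $0\leq b\leq L$, $0\leq b'\leq L'$ and $c\leq\min(b,b')$. We use the notation of Definition~\ref{def:side} for $(L,b,c)$, and the same letters with primes for $(L',b',c)$, with $U$ and $U'$ independent. As in Lemma~\ref{lem:overlap}, let $m=d+d'$ and $D=(d-d')^2$.

We first integrate out the middle point. Set $t_1=u_1-U$ and $t_3=l_3+U'$. The admissible values of $t_2$ are those with $u_1-\xi\leq t_2\leq l_3+\xi'$. They form a set of length $\sigma_+$, where
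\[
\sigma=\xi+\xi'-c,\qquad \E[\sigma]=m,
\]
and $s=\sigma$ on this set. The integral of $W$ over these values of $t_2$ is
\[
3\sigma_+^2+(\xi-c)_+^2+(\xi'-c)_+^2+\sigma_+(U-b)_++\sigma_+(U'-b')_+.
\]
Let $I$ be the expectation of this expression. For a uniform point of $\Delta$ we have $\E[W]=I/\E[\sigma_+]$ and $\E[1/s]=\PP(\sigma>0)/\E[\sigma_+]$. We must therefore prove that
\begin{equation}\label{eq:goal}
I\cdot\PP(\sigma>0)\geq4\,\E[\sigma_+]^2.
\end{equation}

When $U>b$ we have $\sigma=b-c+\xi'\geq0$, so $\E[\sigma_+(U-b)_+]=\nu(b-c/2+d')$, and likewise on the other side. Since $\E[\sigma^2]=m^2+\Var(\xi)+\Var(\xi')$, it follows that
\begin{equation}\label{eq:I}
I=4m^2+F-3\,\E[\sigma_-^2],\qquad\text{where } F=S+S'+\nu d'+\nu'd-m^2.
\end{equation}

Next we bound $F$ from below when $c\geq0$. Choose $\tau$ and $\tau'$ by Lemma~\ref{lem:one-side}. Since $0\leq\tau\leq\nu$ and $0\leq\tau'\leq\nu'$, we have
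\begin{align*}
\nu d'+\nu'd+\tfrac13D&\geq\tau d+\tau'd'-(\tau-\tau')(d-d')+\tfrac13(d-d')^2\\
&\geq\tau d+\tau'd'-\tfrac34(\tau-\tau')^2\\
&\geq\left(\tau d-\tfrac34\tau^2\right)+\left(\tau'd'-\tfrac34\tau'^2\right).
\end{align*}
Add $S+S'$ and apply Lemma~\ref{lem:one-side} twice. Using $m^2=2d^2+2d'^2-D$, and then $0\leq\rho,\rho'\leq1$, we get
\begin{equation}\label{eq:F}
\begin{split}
F&\geq\tfrac23D+\tfrac23c(\rho d+\rho'd')+\tfrac14c^2(\rho^2+\rho'^2)\\
&\geq\rho\rho'\left(\tfrac12c^2+\tfrac23cm+\tfrac23D\right).
\end{split}
\end{equation}

Suppose that $c\leq0$. Then $\sigma>0$ almost surely, and by (\ref{eq:I}) the inequality (\ref{eq:goal}) says that $F\geq0$. Regard $F$ as a function of $c$, with $L,b,L',b'$ fixed. For $c\leq0$ the definitions give
\[
F(c)=F(0)+c^2-(\nu+\nu')c\geq F(0),
\]
and $F(0)\geq0$ by (\ref{eq:F}).

Suppose finally that $c>0$, and let $\varepsilon=c^2/(LL')\leq1$. Since $c\leq\min(b,b')$, the pair $(\xi,\xi')$ has constant density $1/(LL')$ on the triangle $\xi+\xi'<c$. Hence
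\[
\PP(\sigma>0)=1-\frac\varepsilon2,\qquad \E[\sigma_+]=m+\frac{\varepsilon c}6,\qquad \E[\sigma_-^2]=\frac{\varepsilon c^2}{12}.
\]
By (\ref{eq:I}), the inequality (\ref{eq:goal}) now reads
\[
F\geq\frac{8(m+\varepsilon c/6)^2}{2-\varepsilon}-4m^2+\frac{\varepsilon c^2}4=R(\varepsilon;m,c).
\]
We have $c+2d=\rho L$ and $c+2d'=\rho'L'$, so
\[
\varepsilon=\rho\rho'\varepsilon_0,\qquad\text{where }\varepsilon_0=\frac{c^2}{(c+2d)(c+2d')}\leq1.
\]
The ratio $R(\varepsilon;m,c)/\varepsilon$ increases with $\varepsilon$, and so $R(\varepsilon;m,c)\leq\rho\rho'R(\varepsilon_0;m,c)$. By Lemma~\ref{lem:overlap} and (\ref{eq:F}), this is at most $F$.
\end{proof}

\section{Arbitrary chains}\label{sec:chains}
We now add up the local inequalities, at first leaving out the two ends of the chain.

\begin{prop}\label{prop:interior}
Let $x_1<\cdots<x_k$ be a chain in a poset $Q$ on $n$ elements, with $k\geq3$. Then
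\[
\sum_{i=2}^{k-1}\frac{e(Q)}{e(Q-x_i)}\leq\frac{3n}2.
\]
\end{prop}
\begin{proof}
Let $C$ be the chain and let $t$ be uniform on $\OO(Q)$. Write $t_i=t_{x_i}$ and $s_i=s_{x_i}$, and put $t_0=0$ and $t_{k+1}=1$. For $1\leq i\leq k$ define
\begin{align*}
l_i&=\max\big(\{0\}\cup\{t_y\:|\:y\notin C,\ y<_Qx_i\}\big),\\
u_i&=\min\big(\{1\}\cup\{t_y\:|\:y\notin C,\ y>_Qx_i\}\big).
\end{align*}
Both sequences are weakly increasing, by transitivity. For $1\leq i<k$ put
\[
g_i=t_{i+1}-t_i,\qquad A_i=(l_{i+1}-t_i)_+,\qquad B_i=(t_{i+1}-u_i)_+,
\]
so that $0\leq A_i,B_i\leq g_i$. For $2\leq i\leq k-1$ we have
\[
s_i=(g_{i-1}-A_{i-1})+(g_i-B_i),
\]
and we define
\begin{align*}
W_i&=3s_i+2A_i+2B_{i-1}+A_{i-1}+B_i\\
&=\big(3g_{i-1}-2A_{i-1}+2B_{i-1}\big)+\big(3g_i+2A_i-2B_i\big).
\end{align*}
For each $j$, the two numbers $3g_j\pm2(A_j-B_j)$ are nonnegative and add up to $6g_j$. Therefore
\begin{equation}\label{eq:total}
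\sum_{i=2}^{k-1}W_i\leq6(t_k-t_1)\leq6.
\end{equation}

Fix $i$, and let $\mathcal F$ be the $\sigma$-algebra generated by all coordinates of $t$ other than $t_{i-1},t_i,t_{i+1}$. Given $\mathcal F$, these three coordinates are uniform on a polytope $\Delta$ as in Section~\ref{sec:three}, with lower and upper bounds
\[
\max(l_j,t_{i-2})\quad\text{and}\quad\min(u_j,t_{i+2})\qquad(j=i-1,i,i+1).
\]
These bounds increase weakly with $j$, and almost surely each lower bound is strictly below the corresponding upper bound. All three points lie in $[t_{i-2},t_{i+2}]$, so replacing $l_j$ and $u_j$ by these bounds changes none of $A_{i-1},A_i,B_{i-1},B_i$. Thus the window of the middle point has length $s_i$, and the charge is $W_i$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:local} give
\[
\E[W_i]\,\E[1/s_i]\geq\left(\E\sqrt{\E[W_i\,|\,\mathcal F]\;\E[1/s_i\,|\,\mathcal F]}\right)^2\geq4.
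\]
By Proposition~\ref{prop:window} we conclude that $e(Q)/e(Q-x_i)\leq n\,\E[W_i]/4$. Now sum over $i$ and use (\ref{eq:total}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We may assume that $C$ is nonempty. Let $\widetilde Q$ be the ordinal sum of $N\geq3$ copies of $Q$. The copies of $C$ together form a chain of $\widetilde Q$. The number of linear extensions is multiplicative over ordinal sums, so every copy $\tilde x$ of an element $x$ satisfies $e(\widetilde Q)/e(\widetilde Q-\tilde x)=e(Q)/e(Q-x)$. Apply Proposition~\ref{prop:interior} to $\widetilde Q$, and discard the terms from the first and last copies:
\[
(N-2)\sum_{x\in C}\frac{e(Q)}{e(Q-x)}\leq\frac{3Nn}2.
\]
The theorem follows on letting $N\to\infty$.
\end{proof}

There is little room to improve the constant.

\begin{prop}\label{prop:sharp}
Theorem~\ref{thm:chain} becomes false if $3/2$ is replaced by any constant smaller than $\sqrt2$, even for posets of width two.
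\end{prop}
\begin{proof}
Let $Q$ consist of two chains $x_1<\cdots<x_k$ and $z_1<\cdots<z_{(k+1)N}$, with $z_j<x_i$ when $j\leq(i-1)N$ and $x_i<z_j$ when $j>(i+1)N$. Let $V_k$ be the volume of the set of points $t_1\leq\cdots\leq t_k$ with $t_i\in[i-1,i+1]$. A linear extension is specified by the number of $z$'s preceding each $x_i$. So, for fixed $k$ and $N\to\infty$,
\[
e(Q)\sim V_kN^k,\qquad e(Q-x_i)\sim V_{i-1}V_{k-i}N^{k-1},\qquad n\sim(k+1)N.
\]

If $t_{k-1}>t_k$, then both points lie in $[k-1,k]$, and the constraint $t_{k-2}\leq t_{k-1}$ holds automatically. Hence $V_k=2V_{k-1}-V_{k-2}/2$, with $V_0=1$ and $V_1=2$. The solution is $V_k=(\lambda_+^{k+1}-\lambda_-^{k+1})/\sqrt2$, where $\lambda_\pm=1\pm1/\sqrt2$. With $q=\lambda_-/\lambda_+$ this gives
\[
\frac{V_k}{V_{i-1}V_{k-i}}=\frac{\sqrt2\,(1-q^{k+1})}{(1-q^i)(1-q^{k+1-i})}\geq\sqrt2.
\]
Thus $\frac1n\sum_ie(Q)/e(Q-x_i)$ tends to a limit which is at least $\sqrt2\,k/(k+1)$, and $k$ is arbitrary.
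\end{proof}

\section{Complementary posets}\label{sec:complementary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on $n$; for $n=1$ both sides equal $1$. Let $n\geq2$ and let $C$ be the set of minimal elements of $P$. No two elements of $C$ are comparable in $P$, so $C$ is a chain in $Q$. Sorting the linear extensions of $P$ by their first element gives $e(P)=\sum_{x\in C}e(P-x)$. Each pair $(P-x,Q-x)$ again satisfies the hypothesis of the theorem. Therefore
\begin{align*}
e(P)e(Q)&=\sum_{x\in C}e(P-x)\,e(Q-x)\cdot\frac{e(Q)}{e(Q-x)}\\
&\leq\left(\tfrac32\right)^{n-2}(n-1)!\,\sum_{x\in C}\frac{e(Q)}{e(Q-x)}\ \leq\ \left(\tfrac32\right)^{n-1}n!,
\end{align*}
where the last step is Theorem~\ref{thm:chain}.
\end{proof}

We record two consequences. The first concerns the weak order on the permutations of $\{1,\ldots,n\}$, with least element $\id$ and greatest element $w_0$.

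\begin{cor}
For every permutation $w$, the intervals below and above $w$ in the weak order satisfy
\[
\big|[\id,w]\big|\cdot\big|[w,w_0]\big|\leq\left(\tfrac32\right)^{n-1}n!.
\]
\end{cor}
\begin{proof}
View permutations as total orders. An interval $[v,w]$ of the weak order is the set of linear extensions of the poset $v\cap w$; see Bj\"orner--Wachs \cite{BW}. The posets $\id\cap\,w$ and $w\cap w_0$ are complementary, so Theorem~\ref{thm:main} applies.
\end{proof}

The second concerns the \emph{random two-dimensional poset} $P_n$, given by the coordinatewise order on $n$ independent uniform points of the unit square. Estimating $e(P_n)$ was the application made of (\ref{eq:known}) in \cite{BBS}. The upper bound in (\ref{eq:known}) yields the following statement with $\sqrt{\pi/(2\mathrm e)}$ in place of $\sqrt{3/(2\mathrm e)}$.

\begin{cor}
With probability tending to one,
\[
e(P_n)^{1/n}\leq\left(\sqrt{\frac3{2\mathrm e}}+o(1)\right)\sqrt n.
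\]
\end{cor}
\begin{proof}
Reversing the second coordinate produces a complement of $P_n$ with the same distribution as $P_n$. Hence Theorem~\ref{thm:main} gives
\[
2\,\E[\log e(P_n)]\leq\log n!+n\log\tfrac32.
\]
Every poset $P$ on $n$ elements satisfies $e(P-x)\leq e(P)\leq n\,e(P-x)$, so moving one point changes $\log e(P_n)$ by at most $\log n$. By the bounded differences inequality \cite{McD}, the probability that $\log e(P_n)$ exceeds its mean by $a>0$ is at most $\exp(-2a^2/(n\log^2n))$. Take $a=n^{2/3}$ and apply Stirling's formula.
\end{proof}

\begin{remark}
The posets in Proposition~\ref{prop:sharp} make a single step of the induction expensive, but only by means of a second chain much longer than $C$. To bring the bound on $\mu$ below $\sqrt2$ by this method, one would have to show that such steps cannot occur too often.
\end{remark}

\end{document}
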